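\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\QZ}{\bQ/\bZ}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\bdim}{\operatorname{\mathbf{dim}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
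\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Brauer groups of stable quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Brauer group of the moduli space of stable complex representations for every quiver, dimension vector and stability. Reineke and Schr\"oer conjectured that this group is cyclic, of order the greatest common divisor of the entries of the dimension vector. We prove the conjecture for generic stabilities, and we show that it fails in general, already for an acyclic quiver with three vertices.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a finite quiver, let $\bd$ be a dimension vector, and let $\theta$ be a stability for which stable complex representations of dimension vector $\bd$ exist. Their isomorphism classes form a smooth irreducible quasi-projective variety $X$ \cite{Ki94}. In general $X$ carries no universal representation. It always carries a bundle of projective spaces which plays the role of a projectivized universal representation. The class $\kappa$ of this bundle in the Brauer group $\Br(X)$ is the obstruction to the existence of a universal representation.

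For stable vector bundles with fixed determinant on a curve of genus at least three, the analogous class generates the Brauer group \cite{BBGN07}. Let $g$ be the greatest common divisor of the entries of $\bd$. Reineke and Schr\"oer \cite{RS17} proved that $\Br(X)$ is cyclic of order $g$, generated by $\kappa$, if $\bd$ is \emph{amply stable}, that is, if the non-stable representations have codimension at least two. They conjectured that this hypothesis can be dropped, and they confirmed the conjecture for multiple loop quivers and generalized Kronecker quivers. The recent paper \cite{BPT26} studies a related but different group, the Brauer group of a resolution of the semistable moduli space.

Without ample stability, a Brauer class on $X$ may ramify along divisors of non-stable representations. One therefore has to find these divisors and to understand how they meet. We do this in general. The outcome is a homomorphism $\partial$, defined in \eqref{eq:partial}, between finite direct sums of copies of $\QZ$ and $\bZ/2$. It is given by an integer matrix which is computed from $Q$, $\bd$ and $\theta$ in finitely many steps.

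\begin{theoremA}\label{thmA}
For every $Q$, $\bd$ and $\theta$ such that $X\neq\emptyset$, we have
\[
\Br(X)\simeq \bZ/g\,\oplus\,\Ker\partial ,
\]
where the first summand is generated by $\kappa$.
\end{theoremA}

In particular, the conjecture holds for $(Q,\bd,\theta)$ if and only if $\partial$ is injective.

Our starting point is an idea of Cerulli Irelli, Feigin and Reineke \cite[Section 4]{CFR26}. To describe the complement of an open set of representations of a Dynkin quiver, they choose a smallest representation witnessing the failure of the open condition. This witness is a relative simple object of a suitable subcategory, and each relative simple contributes one irreducible closed set. We apply the same principle to the stable locus, with the category of semistable representations as the subcategory. The boundary divisors are then indexed by dimension vectors of relative simples, and they are resolved by universal quiver Grassmannians. The new step is to go on to codimension two. There a representation has at most two relative simple subobjects, and this gives a complete list of the ways in which the divisors can meet.

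Call $\theta$ \emph{generic} for $\bd$ if every dimension vector $\be\le\bd$ with $\theta(\be)=0$ is proportional to $\bd$. This excludes only finitely many walls in the space of stabilities, and it does not imply ample stability.

\begin{theoremA}\label{thmB}
If $\theta$ is generic for $\bd$, then $\Br(X)$ is cyclic of order $g$, generated by $\kappa$.
\end{theoremA}

On the walls the conjecture is false, and the order of $\Br(X)$ is not bounded in terms of $g$.

\begin{theoremA}\label{thmC}
\begin{enumerate}
\item For the quiver $1\rightrightarrows 2\leftleftarrows 3$, the dimension vector $\bd=(2,3,1)$ and $\theta(\be)=e_2-e_1-e_3$, we have $g=1$ and $\Br(X)\simeq\bZ/2$.
\item For all $m\geq 1$ and $s\geq 2$, there is an acyclic quiver with $s+2$ vertices, together with $\bd$ and $\theta$, such that $g=1$ and
\[
\Br(X)\simeq(\bZ/m)^{s-1}\oplus(\QZ)^{\binom{s-1}{2}}.
\]
\end{enumerate}
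\end{theoremA}

Several of our tools are borrowed. The description of Brauer classes by their ramification goes back to Artin and Mumford \cite{AM72}. Lemma \ref{lem:AB} is the argument of Atiyah and Bott \cite{AB83}. The entries of $\partial$ are built from products in the cohomological Hall algebra \cite{KS11}, whose relation to the Chow groups of the stable locus is studied in \cite{FR18}. Semisimple subobjects of semistable representations are also used in the point count of \cite{Re06}.

Section \ref{sec:prelim} collects notation and the facts on Brauer groups that we use. Section \ref{sec:ss} treats the semistable locus, and Section \ref{sec:boundary} finds the boundary divisors. In Section \ref{sec:two} we study them in codimension two, compute $\Br(X)/\langle\kappa\rangle$ and prove Theorem \ref{thmB}. Section \ref{sec:examples} contains the examples of Theorem \ref{thmC}. In Section \ref{sec:split} we show that $\kappa$ generates a direct summand, which completes the proof of Theorem \ref{thmA}.

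\section{Preliminaries}\label{sec:prelim}

We work over $\bC$. The quiver $Q$ may have loops and oriented cycles. For a dimension vector $\be$, let $R_\be$ be the representation space and $G_\be=\prod_{i\in Q_0}GL_{e_i}$ its base change group. We write $[M,N]$ and $[M,N]^1$ for the dimensions of $\Hom(M,N)$ and $\Ext^1(M,N)$. It is convenient to use the negative of the Euler form,
\[
c(\ba,\bb)=\sum_{\alpha:i\to j}a_ib_j-\sum_{i\in Q_0}a_ib_i ,
\]
so that $c(\bdim M,\bdim N)=[M,N]^1-[M,N]$.

A stability is a linear form $\theta:\bZ^{Q_0}\to\bZ$. A representation $M$ is \emph{semistable} if $\theta(\bdim M)=0$ and $\theta(\bdim U)\geq0$ for all subrepresentations $U$. It is \emph{stable} if, moreover, $M\ne0$ and the inequality is strict for $0\neq U\neq M$. The semistable representations form an abelian subcategory $\mathcal C$, closed under extensions, whose simple objects are the stable ones. A subrepresentation $U$ of $M\in\mathcal C$ lies in $\mathcal C$ as soon as $\theta(\bdim U)=0$. The \emph{socle} $\soc M$ is always taken in $\mathcal C$: it is the sum of all stable subrepresentations of $M$.

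Let $\Sigma$ be the set of dimension vectors of stable representations, and let $\Sigma^+\ni0$ be the set of dimension vectors of semistable ones. Membership in both sets is decided by Schofield's algorithm \cite{Sc92}. We have open subsets $R^{st}_\be\subset R^{ss}_\be\subset R_\be$. For $\be\in\Sigma$, the variety $R^{st}_\be$ is a principal $G_\be/\bC^*$-bundle over a moduli space of dimension $1+c(\be,\be)$. We call $\be\in\Sigma$ \emph{real} if $c(\be,\be)=-1$. In this case there is just one stable representation of dimension vector $\be$, and it has no self-extensions. Otherwise there are infinitely many. Throughout, we fix $\bd\in\Sigma$ and put $G=G_\bd$ and $X=R^{st}_\bd/G$.

The universal quiver Grassmannian $\Gr^Q_\ba(\be)$ consists of the pairs $(M,U)$, where $M\in R_\be$ and $U\subset M$ is a subrepresentation of dimension vector $\ba$. It is a vector bundle over a product of Grassmannians, and it has dimension $\dim R_\be-c(\ba,\be-\ba)$. Its projection to $R_\be$ is projective. The differential of the projection at $(M,U)$ has kernel $\Hom(U,M/U)$ and cokernel $\Ext^1(U,M/U)$; see \cite{Sc92}.

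We denote by $[\ba|\bb]$ the direct image of the fundamental class of $\Gr^Q_\ba(\ba+\bb)$ in the equivariant Chow ring of $R_{\ba+\bb}$. Let $x_{i,r}$ be the Chern roots of the tautological bundle at the vertex $i$, and let $t_i=\sum_r x_{i,r}$. Torus localization gives the shuffle formula \cite{KS11,FR18}
\begin{equation}\label{eq:shuffle}
[\ba|\bb]=\sum_{(I_i)}\ \frac{\prod_{\alpha:i\to j}\prod_{r\in I_i,\,s\notin I_j}(x_{j,s}-x_{i,r})}{\prod_{i\in Q_0}\prod_{r\in I_i,\,s\notin I_i}(x_{i,s}-x_{i,r})},
\end{equation}
where $I_i$ runs through the $a_i$-element subsets of $\{1,\dots,a_i+b_i\}$. This class is zero if $c(\ba,\bb)<0$, an integer if $c(\ba,\bb)=0$, and an integral linear form in the $t_i$ if $c(\ba,\bb)=1$.

We use the following standard facts. We identify $\QZ$ with the group of roots of unity, and we write $Z^2(V)$ for the group of cycles of codimension two on $V$.

\begin{prop}\label{prop:brauer}
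Let $V$ be a smooth irreducible quasi-projective variety.
\begin{enumerate}
\item \cite{Gr68} The group $\Br(V)$ is torsion, and its $n$-torsion subgroup is the cokernel of $\Pic(V)\to H^2(V,\bZ/n)$. There is a natural surjection $\Br(V)\to H^3(V,\bZ)_{\rm tors}$ with divisible kernel. It sends the class of a Severi--Brauer scheme to the obstruction class of the underlying topological bundle.
\item \cite{Gr68,BO74} There is a complex
\[
0\to\Br(V)\to\Br(\bC(V))\to\bigoplus_{D}\bC(D)^*\otimes\QZ\xrightarrow{\ \rm div\ }Z^2(V)\otimes\QZ ,
\]
where $D$ runs through the prime divisors of $V$. It is exact at the first two terms, and its homology at the third term embeds into $H^3(V,\QZ)$. In particular, $\Br(V)$ does not change if a closed subset of codimension at least two is removed.
\item \cite{Ga81} For a Severi--Brauer scheme $P\to V$ of positive relative dimension, there is an exact sequence
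\[
\Pic(P)\to\bZ\to\Br(V)\to\Br(P)\to0 .
\]
The first map is the degree on a fibre, and the second sends $1$ to the class of $P$, up to sign.
\end{enumerate}
\end{prop}

To apply these facts equivariantly, we use mixed quotients \cite{EG98}. Fix $n\ge\max_i d_i+2$. Let $W=\bigoplus_i\Hom(\bC^n,\bC^{d_i})$, and let $W^\circ\subset W$ be the set of tuples of surjective maps. Its complement has codimension at least three. For a smooth $G$-variety $V$, put $V_G=(V\times W^\circ)/G$. The Picard group of $V_G$, and its cohomology in degrees at most three, agree with the equivariant ones of $V$. All the quotients $V_G$ occurring below are quasi-projective varieties. We put
\[
\sS=(R^{ss}_\bd)_G,\qquad \sX=(R^{st}_\bd)_G .
\]
Finally, $\kappa\in\Br(X)$ is the class of the Severi--Brauer scheme
\[
P=(R^{st}_\bd\times\bP(W))/G\to X.
\]
This class is the same for every non-zero representation $W$ of $G$ on which the scalars act with weight one.

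\section{The semistable locus}\label{sec:ss}

\begin{lem}\label{lem:AB}
For $\be\in\Sigma^+$ and every prime $\ell$, the map $H^*(BG_\be,\bZ/\ell)\to H^*_{G_\be}(R^{ss}_\be,\bZ/\ell)$ is surjective.
\end{lem}

\begin{proof}
We use the Harder--Narasimhan stratification of $R_\be$ \cite{Re03,FR18}. The strata are smooth, and they can be removed one at a time, each being closed in what remains, until only $R^{ss}_\be$ is left. Consider the stratum of type $(\be^1,\dots,\be^s)$. Its equivariant cohomology is that of the set $V_0$ of its block diagonal points, for the group $\prod_k G_{\be^k}$. The central torus $(\bC^*)^s$ acts trivially on $V_0$. Along $V_0$, the normal bundle of the stratum is a quotient of a space of off-diagonal blocks. So the torus acts on it through characters $z_l/z_k$ with $k\ne l$, and these are primitive. By \cite[Proposition 13.4]{AB83}, it follows that the equivariant Euler class of the normal bundle is not a zero divisor modulo $\ell$. Thus the Gysin map of the stratum is injective, and restriction to its complement is surjective. The claim follows by induction, since $R_\be$ is equivariantly contractible.
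\end{proof}

\begin{cor}\label{cor:ss}
We have $\Br(\sS)=0$ and $H^3(\sS,\QZ)=0$.
\end{cor}

\begin{proof}
The ring $H^*(BG,\bZ/\ell)$ is generated by Chern classes. Hence $H^3(\sS,\bZ/\ell)=0$ for all primes $\ell$, which implies $H^3(\sS,\QZ)=0$. Moreover, $H^2(\sS,\bZ/\ell)$ is spanned by the algebraic classes $t_i$. Now apply Proposition \ref{prop:brauer}(1).
\end{proof}

For $\be\in\Sigma^+$, let $L_\be$ be the $G_\be$-equivariant Picard group of $R^{ss}_\be$. It has an explicit presentation; compare \cite{FR18}.

\begin{lem}\label{lem:L}
The group $L_\be$ is the quotient of the free abelian group on the $t_i$ with $e_i\neq0$ by the classes $[\ba|\be-\ba]$ with $\theta(\ba)<0$ and $c(\ba,\be-\ba)=1$.
\end{lem}

\begin{proof}
The group $L_\be$ is the quotient of the character group of $G_\be$ by the classes of the divisors contained in $R_\be\setminus R^{ss}_\be$. The listed classes are supported on this set. Conversely, let $D$ be such a divisor, and let $\ba$ be the dimension vector of the first Harder--Narasimhan step of a general $M\in D$. The image of $\Gr^Q_\ba(\be)$ is irreducible, contains $D$ and misses $R^{ss}_\be$, so it equals $D$. The first step is the only subrepresentation of $M$ of dimension vector $\ba$. Thus $\Gr^Q_\ba(\be)\to D$ is birational, $c(\ba,\be-\ba)=1$, and $[D]=[\ba|\be-\ba]$.
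\end{proof}

If $\ba$ and $\be-\ba$ belong to $\Sigma^+$, then $t_i\mapsto a_i$ defines a homomorphism
\[
\wt_\ba:L_\be\to\bZ .
\]
Indeed, this is the weight of the one-parameter group scaling the first summand of a semistable representation $M'\oplus M''$ with $\bdim M'=\ba$.

\begin{lem}\label{lem:kappa}
The class $\kappa$ has order $g$, and $\Br(X)/\langle\kappa\rangle\simeq\Br(\sX)$.
\end{lem}

\begin{proof}
The variety $\sX$ is open in $P$, with complement of codimension at least three. So $\Br(P)=\Br(\sX)$ and $\Pic(P)=\Pic(\sX)$. The latter group is generated by the $t_i$, and $t_i$ has degree $\pm d_i$ on the fibres of $P$. Both claims now follow from Proposition \ref{prop:brauer}(3).
\end{proof}

\section{The boundary divisors}\label{sec:boundary}

For $\be\in\Sigma$ and $k\in\bZ$, we define the finite set
\[
B_k(\be)=\{\ba\in\Sigma\ |\ \be-\ba\in\Sigma^+\setminus\{0\},\ c(\ba,\be-\ba)=k\},
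\]
and we abbreviate $B_k=B_k(\bd)$. The results of this section hold for any element of $\Sigma$ in place of $\bd$.

\begin{lem}\label{lem:positive}
The set $B_k$ is empty for $k\le0$.
\end{lem}

\begin{proof}
Let $\ba\in B_k$. Suppose first that $\ba$ is real. Stable representations $S$ and $M$ of dimension vectors $\ba$ and $\bd$ satisfy $[S,M]=0$. So $c(\ba,\bd)\geq0$, and $k=c(\ba,\bd)+1\geq1$.

If $\ba$ is not real, choose a semistable $F$ of dimension vector $\bd-\ba$, and a stable $S$ of dimension vector $\ba$ which is not a composition factor of $F$. Then $[S,F]=0$, so $k=[S,F]^1$. If $k$ were zero, the map $\Gr^Q_\ba(\bd)\to R_\bd$ would be smooth at $(S\oplus F,S)$, hence dominant. This contradicts $\bd\in\Sigma$.
\end{proof}

Let $\ba_1,\dots,\ba_r\in\Sigma\setminus\{\bd\}$ be such that $\bff=\bd-\sum_k\ba_k\in\Sigma^+$. Consider the fibre product of the $\Gr^Q_{\ba_k}(\bd)$ over $R_\bd$. Let $E_{\ba_1,\dots,\ba_r}$ be its open subscheme of tuples $(M,U_1,\dots,U_r)$ such that $M$ is semistable and the sum of the $U_k$ is direct. For fixed graded subspaces $U_k$ with direct sum, the linear conditions on $M$ imposed by the different $U_k$ are independent. Hence $E_{\ba_1,\dots,\ba_r}$ is smooth and irreducible, and
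\begin{equation}\label{eq:dim}
\dim E_{\ba_1,\dots,\ba_r}=\dim R_\bd-\sum_{k=1}^r c(\ba_k,\bd-\ba_k).
\end{equation}
More precisely, if $G'\subset G$ is the stabilizer of the subspaces $U_k$, then
\begin{equation}\label{eq:induced}
E_{\ba_1,\dots,\ba_r}=G\times^{G'}\bigl(R^{ss}_{\ba_1}\times\dots\times R^{ss}_{\ba_r}\times R^{ss}_{\bff}\times \bC^N\bigr),
\end{equation}
where $\bC^N$ is the space of off-diagonal blocks. In particular, at a general point the representations $U_1,\dots,U_r$ and $M/\bigoplus_kU_k$ are general and independent of each other.

\begin{lem}\label{lem:socle}
At a general point of $E_{\ba_1,\dots,\ba_r}$, the $U_k$ are stable and $\soc M=\bigoplus_kU_k$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:induced}. Suppose that $M$ has a stable subrepresentation $U'$ not contained in $\bigoplus_kU_k$. Then $U'$ meets this sum in zero, so our point lies in the image of $E_{\ba_1,\dots,\ba_r,\ba'}$ for $\ba'=\bdim U'$. There are finitely many possibilities for $\ba'$. By \eqref{eq:dim} and Lemma \ref{lem:positive}, each of these varieties has smaller dimension than $E_{\ba_1,\dots,\ba_r}$.
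\end{proof}

For $\ba\in B_k$, the map $p_\ba:E_\ba\to R^{ss}_\bd$ is projective. We denote its image by $D_\ba$. The next statement is our analogue of the description of the boundary in \cite{CFR26}.

\begin{prop}\label{prop:boundary}
The set $R^{ss}_\bd\setminus R^{st}_\bd$ is the union of the irreducible closed sets $D_\ba$. For $\ba\in B_k$, the set $D_\ba$ has codimension $k$, the map $E_\ba\to D_\ba$ is birational, and a general $M\in D_\ba$ has a stable socle of dimension vector $\ba$. In particular, the divisors contained in $R^{ss}_\bd\setminus R^{st}_\bd$ are the $D_\ba$ for $\ba\in B_1$, and they are pairwise distinct.
\end{prop}

\begin{proof}
Let $M$ be semistable but not stable. Among its non-zero subrepresentations on which $\theta$ vanishes, choose one of minimal dimension. It is simple in $\mathcal C$, so $M$ lies in some $D_\ba$.

The claim on the socle is Lemma \ref{lem:socle}. If $\soc M$ is stable of dimension vector $\ba$, then every subrepresentation of dimension vector $\ba$ contains $\soc M$, and so equals it. Thus $p_\ba$ is generically injective, hence birational onto $D_\ba$. The codimension is given by \eqref{eq:dim}.
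\end{proof}

From here to the end of Section \ref{sec:two}, we replace the varieties $E_{\ba_1,\dots,\ba_r}$, $D_\ba$, and all other $G$-varieties, by their mixed quotients, without changing the notation. This does not affect codimensions, fibres or general points. Thus $D_\ba\subset\sS$. We put
\[
E=\bigsqcup_{\ba\in B_1}E_\ba,\qquad p=(p_\ba):E\to\sS .
\]
By \eqref{eq:induced}, we have $\Pic(E_\ba)=L_\ba\oplus L_{\bd-\ba}$.

\begin{cor}\label{cor:divisors}
The group $\Pic(E)$ is torsion-free. The group $\Br(\sX)$ is isomorphic to the group of all $Y\in\Div(E)\otimes\QZ$ such that
\[
[Y]=0\ \text{ in }\Pic(E)\otimes\QZ\quad\text{and}\quad p_*Y=0\ \text{ in }Z^2(\sS)\otimes\QZ .
\]
\end{cor}

\begin{proof}
By Proposition \ref{prop:brauer}(2) and Proposition \ref{prop:boundary}, $\Br(\sX)$ consists of the classes in $\Br(\bC(\sS))$ which ramify only along the $D_\ba$ for $\ba\in B_1$. By Corollary \ref{cor:ss}, taking residues identifies it with the kernel of
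\[
{\rm div}:\bigoplus_{\ba\in B_1}\bC(D_\ba)^*\otimes\QZ\to Z^2(\sS)\otimes\QZ .
\]
Since $E_\ba\to D_\ba$ is proper and birational, the divisor of a function on $D_\ba$ is the direct image of its divisor on $E_\ba$ \cite[Proposition 1.4]{Fu98}.

By \eqref{eq:induced}, Lemma \ref{lem:AB} and the K\"unneth formula, $H^1(E_\ba,\bZ/\ell)=0$ for all primes $\ell$. By the Kummer sequence, $\Pic(E_\ba)$ is torsion-free and all units on $E_\ba$ are constant. Therefore the sequence
\[
0\to\bC(E_\ba)^*\otimes\QZ\to\Div(E_\ba)\otimes\QZ\to\Pic(E_\ba)\otimes\QZ\to0
\]
is exact, and the claim follows.
\end{proof}

\section{Codimension two}\label{sec:two}

We now determine the kernel of $p_*$. Call $\ba,\ba'\in B_1$ \emph{compatible} if $\bd-\ba-\ba'\in\Sigma^+$ and, in case $\ba=\ba'$, the vector $\ba$ is not real. For such a pair, let $Y_{\ba,\ba'}$ be the closure of the image of the first projection $E_{\ba,\ba'}\to E_\ba$. Put $C_{\ba,\ba'}=p(Y_{\ba,\ba'})$, so that $C_{\ba,\ba'}=C_{\ba',\ba}$.

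\begin{lem}\label{lem:crossing}
For a compatible pair, $Y_{\ba,\ba'}$ is a prime divisor. A general $M\in C_{\ba,\ba'}$ has exactly two stable subrepresentations, of dimension vectors $\ba$ and $\ba'$. We have $p_*Y_{\ba,\ba'}=C_{\ba,\ba'}$ if $\ba\neq\ba'$, and $p_*Y_{\ba,\ba}=2C_{\ba,\ba}$.
\end{lem}

\begin{proof}
At a general point $(M,U,U')$ of $E_{\ba,\ba'}$, the representations $U$ and $U'$ are stable and non-isomorphic, and $\soc M=U\oplus U'$ by Lemma \ref{lem:socle}. So they are the only stable subrepresentations of $M$. Thus $(M,U)$ determines $U'$, and $M$ determines the unordered pair $\{U,U'\}$. All claims follow from this and \eqref{eq:dim}.
\end{proof}

For $\ba\in B_1$ and $\bb\in B_1(\ba)$, let $Y_\ba^\bb\subset E_\ba$ be the set of pairs $(M,U)$ such that $U$ has a subrepresentation of dimension vector $\bb$. By \eqref{eq:induced} and Proposition \ref{prop:boundary}, applied to $\ba$, these are exactly the prime divisors of $E_\ba$ along which $U$ is not stable. The class of $Y^\bb_\ba$ is $[\bb|\ba-\bb]\in L_\ba$.

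\begin{definition}
The divisors $Y_{\ba,\ba'}$ are called \emph{crossing}, and the divisors $Y^\bb_\ba$ are called \emph{inner}. A prime divisor of $E$ is called \emph{ordinary} if, at its general point $(M,U)$, the representation $U$ is stable and equals $\soc M$.
\end{definition}

\begin{lem}\label{lem:types}
Every prime divisor of $E$ is crossing, inner or ordinary, and these cases are mutually exclusive. At a general point of $Y^\bb_\ba$, the socle of $M$ is stable of dimension vector $\bb$.
\end{lem}

\begin{proof}
Let $Y\subset E_\ba$ be a prime divisor with general point $(M,U)$. Suppose that $M$ has a stable subrepresentation not contained in $U$. Then $Y$ lies in the closure of the image of $E_{\ba,\ba'}$ for some $\ba'$. By \eqref{eq:dim}, we get $\ba'\in B_1$, the divisor $Y$ equals this closure, and $E_{\ba,\ba'}\to Y$ is generically finite. The last property excludes the case where $\ba=\ba'$ is real. Indeed, in that case $U\oplus U'\simeq U^2$ contains infinitely many complements of $U$. Thus $Y$ is crossing, and in particular $U$ is stable.

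In the remaining case, $\soc M=\soc U$. If $U$ is stable, then $Y$ is ordinary. Otherwise $Y=Y^\bb_\ba$ for some $\bb$, and $\soc U$ is stable of dimension vector $\bb$ by Proposition \ref{prop:boundary}.
\end{proof}

\begin{cor}\label{cor:independent}
The direct images of the ordinary divisors, the $C_{\ba,\ba'}$ for unordered compatible pairs, and the $D_\bb$ for $\bb\in B_2$, are pairwise distinct prime cycles in $Z^2(\sS)$.
\end{cor}

\begin{proof}
The map $p$ is injective on the set of pairs $(M,U)$ with $U=\soc M$. So it maps the ordinary divisors birationally onto pairwise distinct subvarieties. All other distinctions are detected by the socle of a general point.
\end{proof}

Let $Y^\bb_\ba$ be an inner divisor. Then $\bb\in B_k$ for some $k\geq1$. Let $F$ be the variety of flags $S\subset U\subset M$, where $M$ is semistable, $\bdim S=\bb$ and $\bdim U=\ba$. Forgetting $U$ defines a projective map $q:F\to E_\bb$.

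\begin{lem}\label{lem:inner}
We have $p_*Y^\bb_\ba=(p_\bb)_*q_*F$. Moreover:
\begin{enumerate}
\item if $k=1$, then $q_*F$ is a (possibly zero) multiple of an ordinary divisor, and its class is $[\ba-\bb|\bd-\ba]\in L_{\bd-\bb}$;
\item if $k=2$, then $[\ba-\bb|\bd-\ba]$ is an integer, and $p_*Y^\bb_\ba=[\ba-\bb|\bd-\ba]\cdot D_\bb$;
\item if $k\geq3$, then $p_*Y^\bb_\ba=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The variety $F$ is irreducible, and forgetting $S$ maps it birationally onto $Y^\bb_\ba$ by Proposition \ref{prop:boundary}. This proves the first formula. The cycle $q_*F$ has codimension $2-k$ in $E_\bb$, which gives (3).

The fibre of $q$ over $(M,S)$ is the quiver Grassmannian $\Gr_{\ba-\bb}(M/S)$. By \eqref{eq:induced} and flat base change, the class of $q_*F$ is the pullback of $[\ba-\bb|\bd-\ba]$ from $R^{ss}_{\bd-\bb}$. For $k=2$ this gives (2), since $p_\bb$ is birational onto $D_\bb$. Finally, at a general point of $F$, the representation $S$ is stable and equals $\soc M$, by Lemma \ref{lem:types}. So if $k=1$ and $q(F)$ is a divisor, it is ordinary.
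\end{proof}

\begin{lem}\label{lem:nc}
Near a general point of $C_{\ba,\ba'}$, the divisor $p(E)$ consists of two smooth transversal branches, one lying in $D_\ba$ and the other in $D_{\ba'}$.
\end{lem}

\begin{proof}
An irreducible component of $p^{-1}(C_{\ba,\ba'})$ which dominates $C_{\ba,\ba'}$ is a divisor in $E$. At its general point, $\soc M$ has length two. By Lemma \ref{lem:types}, it is $Y_{\ba,\ba'}$ or $Y_{\ba',\ba}$. So the fibre of $p$ over a general $M\in C_{\ba,\ba'}$ consists of the two stable subrepresentations $U$ and $U'$.

We claim that $[U,M/U]=0$. If $\ba$ is not real, this holds because $U$ is general and independent of $U'$ and $M/(U\oplus U')$. If $\ba$ is real, then $[U,U]^1=0$, so $[U,M/U]=[U,M]-1=0$. Thus $p$ is an immersion at $(M,U)$, and by symmetry at $(M,U')$. As $p$ is proper, $p(E)$ has two smooth branches at $M$. Their scheme-theoretic intersection is locally isomorphic to $E_{\ba,\ba'}$, so it is smooth of codimension two. Hence the branches are transversal.
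\end{proof}

We can now define $\partial$. Put
\[
H_\ba=L_\ba\oplus L_{\bd-\ba}\ \ (\ba\in B_1),\qquad H_\bb=\bZ\ \ (\bb\in B_2),\qquad H=\bigoplus_{\ba\in B_1\cup B_2}H_\ba .
\]
For $\ba\in B_1$, we write $t_i'$ and $t_i''$ for the generators of $L_\ba$ and $L_{\bd-\ba}$, with the convention that they vanish outside the supports. The pullback $p_\ba^*:L_\bd\to H_\ba$ sends $t_i$ to $t_i'+t_i''$. With $\bff=\bd-\ba$, put
\[
w_\ba=[\ba|\bff]\in L_\bd,\qquad
\nu_\ba=\sum_{\alpha:i\to j}(a_it''_j-f_jt_i')-\sum_{i\in Q_0}(a_it_i''-f_it_i')\in H_\ba .
\]
Thus $w_\ba$ is the class of $D_\ba$. The class $\nu_\ba$ is the first Chern class of
\[
p_\ba^*T_{\sS}-T_{E_\ba}=\sum_{\alpha:i\to j}\Hom(U_i,M_j/U_j)-\sum_{i\in Q_0}\Hom(U_i,M_i/U_i).
\]

We introduce three finite sets, and an element $h_x\in H$ for each of their members $x$.
\begin{itemize}
\item $\mathcal N$ is the set of pairs $x=(\bb,\ba)$ with $\ba\in B_1$ and $\bb\in B_1(\ba)$. We put
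\[
h_x=[\bb|\ba-\bb]-[\ba-\bb|\bd-\ba].
\]
The first term lies in $L_\ba\subset H_\ba$. The second lies in $L_{\bd-\bb}\subset H_\bb$ if $\bb\in B_1$, lies in $H_\bb=\bZ$ if $\bb\in B_2$, and is zero otherwise.
\item $\mathcal T$ is the set of compatible pairs $x=\{\ba,\ba'\}$ with $\ba\neq\ba'$, each ordered in some way. We put
\[
h_x=p_\ba^*w_{\ba'}-p_{\ba'}^*w_\ba\in H_\ba\oplus H_{\ba'} .
\]
\item $\mathcal J$ is the set of all $x=\ba\in B_1$ which are compatible with themselves. We put
\[
h_x=p_\ba^*w_\ba-\nu_\ba\in H_\ba .
\]
\end{itemize}
Finally, we define
\begin{equation}\label{eq:partial}
\begin{gathered}
\partial:(\QZ)^{\mathcal N}\oplus(\QZ)^{\mathcal T}\oplus(\tfrac12\bZ/\bZ)^{\mathcal J}\longrightarrow H\otimes\QZ,\\
\partial\bigl((\lambda_x)_x\bigr)=\sum_x h_x\otimes\lambda_x .
\end{gathered}
\end{equation}
By \eqref{eq:shuffle} and Lemma \ref{lem:L}, all of these data can be computed from $Q$, $\bd$ and $\theta$. By the \emph{crossing part} of a divisor on $E$, we mean the sum of its terms involving crossing divisors.

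\begin{lem}\label{lem:Z}
For $x\in\mathcal T\cup\mathcal J$, there is a divisor $Z_x$ on $E$ of class $h_x$ with the following properties.
\begin{enumerate}
\item If $x=\{\ba,\ba'\}\in\mathcal T$, the crossing part of $Z_x$ is $Y_{\ba,\ba'}-Y_{\ba',\ba}$, and $p_*Z_x=0$.
\item If $x=\ba\in\mathcal J$, the crossing part of $Z_x$ is $Y_{\ba,\ba}$, and $p_*Z_x\in 2Z^2(\sS)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $Z_x=p_\ba^*D_{\ba'}-p_{\ba'}^*D_\ba$. Its crossing part is as claimed by Lemma \ref{lem:nc}. By the projection formula, both terms have the same direct image, namely the intersection cycle of the distinct prime divisors $D_\ba$ and $D_{\ba'}$ in the smooth variety $\sS$ \cite[Chapter 2]{Fu98}.

(2) The hypersurface $D=D_\ba$ is Gorenstein. The line bundles $\omega_{E_\ba}$ and $p_\ba^*\omega_D$ are canonically identified on the open set where $p_\ba$ is an isomorphism onto its image. Define $Z_x$ by requiring this identification to extend to
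\[
\omega_{E_\ba}=p_\ba^*\omega_D(-Z_x).
\]
By adjunction, the class of $Z_x$ is $p_\ba^*w_\ba-\nu_\ba$.

The map from $E_\ba$ to the normalization of $D$ is an isomorphism over the complement of a subset of codimension two, and there $Z_x$ is the conductor divisor. By Lemma \ref{lem:nc}, $D$ is generically nodal along $C_{\ba,\ba}$ and generically smooth along $C_{\ba,\ba'}$ for $\ba'\neq\ba$. This gives the crossing part. Now let $C\subset D$ have codimension one. Let $A$ be the local ring of $D$ along $C$, with normalization $\tilde A$ and conductor $\mathfrak c$. The coefficient of $C$ in $p_*Z_x$ is the length of the $A$-module $\tilde A/\mathfrak c$. Since $A$ is Gorenstein of dimension one, this is twice the length of $A/\mathfrak c$ \cite[Section 6]{Ba63}.
\end{proof}

We are ready to compute the Brauer group up to an extension.

\begin{thm}\label{thm:main}
There is an exact sequence
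\[
0\to\bZ/g\to\Br(X)\to\Ker\partial\to0 ,
\]
in which $1\in\bZ/g$ is mapped to $\kappa$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:kappa}, we have to show that $\Br(\sX)\simeq\Ker\partial$. Let $\mathcal K\subset\Div(E)\otimes\QZ$ consist of those $Y$ for which $p_*Y$ is a combination of the $D_\bb$ with $\bb\in B_2$. For $x=(\bb,\ba)\in\mathcal N$, put $Z_x=Y^\bb_\ba-q_*F$ if $\bb\in B_1$, and $Z_x=Y^\bb_\ba$ otherwise. By Lemmas \ref{lem:inner} and \ref{lem:Z}, the formula
\[
\Phi\bigl((\lambda_x)_x\bigr)=\sum_xZ_x\otimes\lambda_x
\]
defines a homomorphism from the source of $\partial$ to $\mathcal K$. We claim that it is bijective.

The crossing part of $\Phi(\lambda)$ determines the $\lambda_x$ for $x\in\mathcal T\cup\mathcal J$. The coefficients of the inner divisors then determine the $\lambda_x$ for $x\in\mathcal N$. So $\Phi$ is injective.

Let $Y\in\mathcal K$, and let $\mu_{\ba,\ba'}$ be the coefficient of $Y_{\ba,\ba'}$ in $Y$. By Lemma \ref{lem:inner} and Corollary \ref{cor:independent}, only crossing divisors contribute to the coefficient of $C_{\ba,\ba'}$ in $p_*Y$. So Lemma \ref{lem:crossing} gives
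\[
\mu_{\ba,\ba'}+\mu_{\ba',\ba}=0\quad(\ba\neq\ba'),\qquad 2\mu_{\ba,\ba}=0 .
\]
Subtracting an element of the image of $\Phi$, we can therefore remove the crossing part of $Y$. Subtracting multiples of the $Z_x$ for $x\in\mathcal N$, we can then remove the inner divisors. By Lemma \ref{lem:types}, what remains is an element of $\mathcal K$ involving only ordinary divisors. It vanishes by Corollary \ref{cor:independent}. So $\Phi$ is surjective.

Define $\Psi:\mathcal K\to H\otimes\QZ$ as follows. The components of $\Psi(Y)$ indexed by $B_1$ form the class of $Y$ in $\Pic(E)\otimes\QZ$. The component indexed by $\bb\in B_2$ is the negative of the coefficient of $D_\bb$ in $p_*Y$. Then $\Ker\Psi\simeq\Br(\sX)$ by Corollary \ref{cor:divisors}, and $\Psi\Phi=\partial$ by Lemmas \ref{lem:inner} and \ref{lem:Z}.
\end{proof}

If $\bd$ is amply stable, then $B_1$ is empty, and we recover the theorem of \cite{RS17}. The following corollary is Theorem \ref{thmB}.

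\begin{cor}\label{cor:generic}
If $\theta$ is generic for $\bd$, then $\partial$ is injective.
\end{cor}

\begin{proof}
Put $\bd_0=\bd/g$. An element of $B_1$ has the form $r\bd_0$ with $0<r<g$, and it satisfies $r(g-r)\,c(\bd_0,\bd_0)=1$. So either $B_1$ is empty, and there is nothing to prove, or $g=2$, $c(\bd_0,\bd_0)=1$ and $B_1=\{\ba\}$ for $\ba=\bd_0$.

In the second case $B_1(\ba)$ is empty, so $\mathcal N=\mathcal T=\emptyset$ and $\mathcal J=\{\ba\}$. We have to show that $h_\ba$ is not divisible by $2$ in $H_\ba$. Apply $\wt_{\bd-\ba}$ to the component of $h_\ba$ in $L_{\bd-\ba}$. The scalars act trivially on $R_\bd$, so $\wt_\bd(w_\ba)=0$. Since $\bd-\ba=\bd/2$, the term $p_\ba^*w_\ba$ contributes $0$. The term $\nu_\ba$ contributes $c(\ba,\bd-\ba)=1$. So the value is $-1$.
\end{proof}

\begin{rem}
Every stability with $\theta(\bd)=0$ is generic if $Q$ has one vertex, and so is every non-zero one if $Q$ has two vertices. Thus Corollary \ref{cor:generic} contains the cases of multiple loop quivers and generalized Kronecker quivers treated in \cite{RS17}.
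\end{rem}

\section{Examples}\label{sec:examples}

\subsection{}
Let $Q$ be the quiver $1\rightrightarrows2\leftleftarrows3$, with $\bd=(2,3,1)$ and $\theta(\be)=e_2-e_1-e_3$. To see that $\bd\in\Sigma$, let $M_1$ and $M_2$ be the spaces of binary forms of degree one and two. Let the arrows starting at $1$ act by multiplication by the two variables, and let those starting at $3$ send $1\in M_3=\bC$ to two coprime quadrics. Let $U$ be a proper non-zero subrepresentation, of dimension vector $\be$. If $e_3=0$, then $e_2>e_1$. If $e_3=1$, then either $e_1=0$ and $e_2\geq2$, or $e_1=1$ and $e_2=3$. So $M$ is stable.

The other elements of $\Sigma$ below $\bd$ are
\[
\delta=(1,1,0),\qquad\varepsilon=(0,1,1),\qquad\gamma=\delta+\varepsilon .
\]
Indeed, $\theta$ vanishes only on combinations of $\delta$ and $\varepsilon$, the vector $2\delta$ is not in $\Sigma$, and a representation of dimension vector $\gamma$ is stable if both pairs of arrows span $M_2$. We have $c(\delta,\delta)=c(\varepsilon,\varepsilon)=0$ and $c(\delta,\varepsilon)=c(\varepsilon,\delta)=1$. Hence
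\[
B_1=\{\delta,\gamma\},\qquad B_2=\{\varepsilon\},\qquad B_1(\gamma)=\{\delta,\varepsilon\},\qquad B_1(\delta)=\emptyset .
\]
So $\mathcal N=\{(\varepsilon,\gamma),(\delta,\gamma)\}$, $\mathcal T=\{\{\gamma,\delta\}\}$ and $\mathcal J=\{\delta\}$. We denote the corresponding coordinates by $\lambda_1,\lambda_2,\lambda_3,\lambda_4$, in this order. Formula \eqref{eq:shuffle} gives
\[
u:=[\delta|\varepsilon]=t_2-2t_1,\qquad v:=[\varepsilon|\delta]=t_2-2t_3,\qquad [\delta|\delta]=2,\qquad w_\delta=2t_2-3t_1 .
\]
Moreover, $\nu_\delta=t_2''-t_1''+2t_2'-3t_1'$. Therefore $h_\delta=t_2''-2t_1''$, which is the element $u$ of $L_\gamma\subset H_\delta$.

Suppose that $\partial(\lambda)=0$. The component in $L_\delta\subset H_\gamma$ is $(2t_2-3t_1)\otimes\lambda_3$. Applying $\wt_\delta$ gives $\lambda_3=0$. The remaining equations are
\[
2\lambda_1=0,\qquad v\otimes\lambda_1+u\otimes\lambda_2=0,\qquad -v\otimes\lambda_2+u\otimes\lambda_4=0 ,
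\]
the last two holding in $L_\gamma\otimes\QZ$. Since $\wt_\delta(u)=-1$ and $\wt_\delta(v)=1$, they force $\lambda_1=\lambda_2=\lambda_4\in\frac12\bZ/\bZ$. Conversely, these values solve the equations, because $u+v$ and $u-v$ are divisible by $2$. By Theorem \ref{thm:main}, $\Br(X)\simeq\bZ/2$. This proves Theorem \ref{thmC}(1).

\subsection{}
The second family can be treated directly. Let $Q$ have vertices $0,1,\dots,s,\infty$. For each $1\le i\le s$, there are $m$ arrows $0\to i$ and $m$ arrows $i\to\infty$. Take $d_0=d_\infty=1$, $d_i=m$ for $1\le i\le s$, and $\theta(\be)=e_\infty-e_0$. A representation is a tuple of maps $A_i:\bC^m\to M_i$ and $A'_i:M_i\to\bC^m$.

If some $A'_i$ is not injective, its kernel is a subrepresentation on which $\theta$ vanishes. If some $A_i$ is not surjective, the same holds for the proper subrepresentation generated by $M_0$ and $M_\infty$. If all these maps are invertible, then every proper non-zero subrepresentation contains $M_\infty$ and not $M_0$. So a representation is stable if and only if all $A_i$ and $A'_i$ are invertible. Passing to the products $A'_iA_i$, we find
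\[
X\simeq (GL_m)^s/\bC^* ,
\]
where $\bC^*$ is embedded diagonally as scalars.

Thus $X$ is a connected reductive group with $\pi_1(X)\simeq\bZ^{s-1}\oplus\bZ/m$. Its Brauer group is computed as follows; compare \cite{Iv76}. Since $\Pic(X)$ is finite, Proposition \ref{prop:brauer}(1) gives $\Br(X)\simeq H^2(X,\QZ)$. Since $\pi_2(X)=0$, Hopf's theorem gives $H_2(X,\bZ)\simeq\Lambda^2\pi_1(X)$. Hence
\[
\Br(X)\simeq\Hom(\Lambda^2\pi_1(X),\QZ)\simeq(\bZ/m)^{s-1}\oplus(\QZ)^{\binom{s-1}{2}} .
\]
This proves Theorem \ref{thmC}(2). In particular, for $s=2$, every finite cyclic group is the Brauer group of a moduli space with $g=1$ for an acyclic quiver with four vertices.

\section{Splitting}\label{sec:split}

It remains to see that the extension in Theorem \ref{thm:main} is trivial. We may assume that $g\geq2$, and we put $\bd_0=\bd/g$.

\begin{lem}
We have $\bd_0\in\Sigma$.
\end{lem}

\begin{proof}
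Otherwise $\Gr^Q_\ba(\bd_0)\to R_{\bd_0}$ is dominant for some $\ba\neq0,\bd_0$ with $\theta(\ba)\le0$. By generic smoothness, there is a point $(M,U)$ with $[U,M/U]^1=0$. Then $\Gr^Q_{g\ba}(\bd)\to R_\bd$ is smooth at $(M^g,U^g)$, hence dominant. This contradicts $\bd\in\Sigma$.
\end{proof}

\begin{thm}
The subgroup $\langle\kappa\rangle$ is a direct summand of $\Br(X)$.
\end{thm}

\begin{proof}
Let $S$ be stable of dimension vector $\bd_0$, and let $k=[S,S]^1$. The point $S^g\in R^{ss}_\bd$ has a closed orbit and stabilizer $GL_g$. The normal space to its orbit is $R'=\End(\bC^g)^k$, the representation space of the quiver with one vertex and $k$ loops. We embed $R'$ into $R_\bd$, equivariantly for $GL_g$, as an affine subspace through $S^g$ transversal to the orbit. By Luna's slice theorem \cite{Lu73,AL03}, the origin of $R'/\!/GL_g$ has a neighbourhood $\Omega$ with the following properties. A point of $R'$ lying over $\Omega$ is a semistable representation of $Q$, and it is stable if and only if it is simple as a representation of the loop quiver. Moreover, the $G$-orbits of these points fill a neighbourhood of $S^g$.

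Let $X'\subset R'/\!/GL_g$ be the moduli space of simple representations. It is non-empty, because $R^{st}_\bd$ is dense. By Theorem \ref{thmB}, $\Br(X')$ is cyclic of order $g$, generated by the class $\kappa'$ attached to the loop quiver. As this group is finite, it equals $H^3(X',\bZ)_{\rm tors}$ by Proposition \ref{prop:brauer}(1).

Choose homogeneous generators $f_j$ of $\bC[R']^{GL_g}$, of degrees $n_j>0$, and put $\|y\|=\sum_j|f_j(y)|^{1/n_j}$. This function is positive on $X'$, and it is homogeneous of degree one under scaling by positive real numbers. So the inclusion of $X'_\rho=\{y\in X'\,|\,\|y\|<\rho\}$ into $X'$ is a homotopy equivalence for every $\rho>0$. For small $\rho$ we have $X'_\rho\subset\Omega$, and we obtain a continuous map $X'_\rho\to X$. The pullback of $P$ along this map is the projective bundle associated with the restriction of $W$ to $GL_g$, on which the scalars act with weight one. Therefore the composition
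\[
\Br(X)\to H^3(X,\bZ)_{\rm tors}\to H^3(X'_\rho,\bZ)_{\rm tors}\simeq\Br(X')\simeq\bZ/g
\]
sends $\kappa$ to the generator $\kappa'$. Since $\kappa$ has order $g$, this yields a retraction onto $\langle\kappa\rangle$.
\end{proof}

Together with Theorem \ref{thm:main}, this proves Theorem \ref{thmA}.

\begin{thebibliography}{BBGN07}

\bibitem[AL03]{AL03}
J.~Adriaenssens, L.~Le Bruyn, Local quivers and stable representations. \emph{Comm. Algebra} \textbf{31} (2003), 1777--1797.

\bibitem[AM72]{AM72}
M.~Artin, D.~Mumford, Some elementary examples of unirational varieties which are not rational. \emph{Proc. London Math. Soc.} \textbf{25} (1972), 75--95.

\bibitem[AB83]{AB83}
M.~F.~Atiyah, R.~Bott, The Yang--Mills equations over Riemann surfaces. \emph{Philos. Trans. Roy. Soc. London Ser. A} \textbf{308} (1983), 523--615.

\bibitem[BBGN07]{BBGN07}
V.~Balaji, I.~Biswas, O.~Gabber, D.~S.~Nagaraj, Brauer obstruction for a universal vector bundle. \emph{C. R. Math. Acad. Sci. Paris} \textbf{345} (2007), 265--268.

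\bibitem[Ba63]{Ba63}
H.~Bass, On the ubiquity of Gorenstein rings. \emph{Math. Z.} \textbf{82} (1963), 8--28.

\bibitem[BPT26]{BPT26}
P.~Belmans, G.~Petrella, S.~Torres, Brauer groups of resolved quiver moduli via gerbes. arXiv:2607.06164.

\bibitem[BO74]{BO74}
S.~Bloch, A.~Ogus, Gersten's conjecture and the homology of schemes. \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{7} (1974), 181--201.

\bibitem[CFR26]{CFR26}
G.~Cerulli Irelli, E.~Feigin, M.~Reineke, Extremality of principal quiver Grassmannians. arXiv:2607.20336.

\bibitem[EG98]{EG98}
D.~Edidin, W.~Graham, Equivariant intersection theory. \emph{Invent. Math.} \textbf{131} (1998), 595--634.

\bibitem[FR18]{FR18}
H.~Franzen, M.~Reineke, Semistable Chow--Hall algebras of quivers and quantized Donaldson--Thomas invariants. \emph{Algebra \& Number Theory} \textbf{12} (2018), 1001--1025.

\bibitem[Fu98]{Fu98}
W.~Fulton, \emph{Intersection theory}, second edition. Springer, 1998.

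\bibitem[Ga81]{Ga81}
O.~Gabber, Some theorems on Azumaya algebras. In: \emph{Groupe de Brauer}, Lecture Notes in Math. \textbf{844}, Springer, 1981, 129--209.

\bibitem[Gr68]{Gr68}
A.~Grothendieck, Le groupe de Brauer I, II, III. In: \emph{Dix expos\'es sur la cohomologie des sch\'emas}, North-Holland, 1968, 46--188.

\bibitem[Iv76]{Iv76}
B.~Iversen, Brauer group of a linear algebraic group. \emph{J. Algebra} \textbf{42} (1976), 295--301.

\bibitem[Ki94]{Ki94}
A.~D.~King, Moduli of representations of finite dimensional algebras. \emph{Quart. J. Math. Oxford} \textbf{45} (1994), 515--530.

\bibitem[KS11]{KS11}
M.~Kontsevich, Y.~Soibelman, Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants. \emph{Commun. Number Theory Phys.} \textbf{5} (2011), 231--352.

\bibitem[Lu73]{Lu73}
D.~Luna, Slices \'etales. \emph{M\'em. Soc. Math. France} \textbf{33} (1973), 81--105.

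\bibitem[Re03]{Re03}
M.~Reineke, The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli. \emph{Invent. Math.} \textbf{152} (2003), 349--368.

\bibitem[Re06]{Re06}
M.~Reineke, Counting rational points of quiver moduli. \emph{Int. Math. Res. Not.} (2006), Art. ID 70456.

\bibitem[RS17]{RS17}
M.~Reineke, S.~Schr\"oer, Brauer groups for quiver moduli. \emph{Algebr. Geom.} \textbf{4} (2017), 452--471.

\bibitem[Sc92]{Sc92}
A.~Schofield, General representations of quivers. \emph{Proc. London Math. Soc.} \textbf{65} (1992), 46--64.

\end{thebibliography}
\end{document}
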